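\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\sign}{sign}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\let\ga\gamma
\let\de\delta
\let\ep\varepsilon
\let\la\lambda
\let\si\sigma
\renewcommand\labelenumi{(\roman{enumi})}

\title{Quadratic equations in Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that solvability of quadratic equations in Thompson's group $F$ is decidable and
NP-complete. The proof rests on a description of the tuples of conjugacy classes of $F$ whose
product contains the identity.
\end{abstract}

\maketitle

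\section{Introduction}

The {\em Diophantine problem} for a group $G$ asks for an algorithm recognizing the finite systems
of equations over $G$ that have a solution. Makanin \cite{Makanin} found such an algorithm for free
groups. For many other groups with an easy word problem none exists, and one then looks for natural
classes of equations that can still be handled (see, for instance, the remarks in \cite{CM}).

A much studied class is that of {\em quadratic equations}, in which each variable has exactly two
occurrences. Such an equation asks for a homomorphism from the fundamental group of a compact surface
to $G$ with prescribed conjugacy classes on the boundary. The disc gives the word problem, the annulus
gives the conjugacy problem, and the pair of pants asks whether a conjugacy class lies in the product
of two others.

Solvability of quadratic equations is NP-complete in non-abelian free groups \cite{KLMT} and in
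non-cyclic torsion-free hyperbolic groups \cite{KMTV}. Far from negative curvature, Lysenok, Miasnikov
and Ushakov \cite{LMU} proved that it is decidable in the first Grigorchuk group, by exploiting
self-similarity. Their method was developed further in \cite{BGL}.

Here we consider Thompson's group $F$ of dyadic piecewise linear homeomorphisms of $[0,1]$. Its
conjugacy problem was solved by Guba and Sapir \cite{GS}, and there are algorithms for root extraction
and simultaneous conjugacy \cite{KM}. Its commutator width is at most two (see \cite{GG}), which
disposes of quadratic equations of large genus. In the other direction, Elliott and Levine \cite{EL}
showed that the Diophantine problem for $F$ is undecidable. As far as we know, the quadratic case has
remained open, even for the pair of pants. We settle it for all surfaces, orientable or not.

\begin{theorem}\label{thm:main}
Solvability of quadratic equations in $F$ is decidable. If the coefficients are given as words in a
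finite generating set, the problem is NP-complete.
\end{theorem}

A {\em bump} of $f\in F$ is a connected component of the set of points moved by $f$. The conjugacy
class of $f$ carries two kinds of information. The first is finite: the order and directions of the
bumps, and the germs at their ends. The second is the Mather invariant of each bump, a circle
homeomorphism, defined up to rotations, that records how orbits travel from one end to the other
\cite{Mather,BS,BM}. The difficulty is that the invariants of two elements do not determine those of
their product, and conjugating a factor can change the latter drastically.

We fix a finite {\em constraint} and, in loose analogy with \cite{LMU}, {\em split} the constrained equation
into equations on the pieces permuted by the unknowns. Our constraints record how the bumps of the factors interleave. The splitting takes place in a
short interval on which, after rescaling, all the factors are integer translations, and unit intervals
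play the role of subtrees. It produces one circle homeomorphism for each factor that moves the
interval. If at least three factors do so, these homeomorphisms can be prescribed independently
(Proposition \ref{pr:onto}). This resembles the branching property $K\times K\le\psi(K)$
used in \cite{LMU}. It shows that Mather invariants are no obstruction, except where just two bumps
have to cancel each other.

To state the result, let $d_1,\dots,d_m\in F$. A {\em block} of this tuple is a connected component of
the union of all the bumps. A block is {\em rigid} if it contains exactly two bumps, where bumps with
different indices $i$ are counted separately. We call the tuple {\em balanced} if the following hold.
\begin{itemize}
\item[(B1)] A point moved by some $d_i$ is moved to the right by one member of the tuple and to the
left by another.
\item[(B2)] The product $d_1\cdots d_m$ is the identity near every common fixed point of
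$d_1,\dots,d_m$ and on every rigid block.
\end{itemize}

\begin{theorem}\label{thm:criterion}
Elements $c_1,\dots,c_m\in F$ have conjugates with product $1$ if and only if they have conjugates
that form a balanced tuple.
\end{theorem}

Let $g\ne1$ and $c\in[F,F]$. Since $c$ is the identity near $0$ and $1$, some conjugate $d$ of
$c^{-1}$ is supported in a compact subset of a bump of $g$. The triple $(g,g^{-1},d)$ is balanced, and
we obtain the following.

\begin{corollary*}
For any $g\in F\setminus\{1\}$, every element of $[F,F]$ is the product of a conjugate of $g$ and a
conjugate of $g^{-1}$.
\end{corollary*}

The bound given by \cite{GG} is six conjugates. We make no claim about quadratic equations in
Thompson's groups $T$ and $V$, where torsion creates additional difficulties.

\section{Thompson's group $F$}

A {\em dyadic map} is an increasing homeomorphism between intervals of $\R$ that consists of finitely
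many pieces $s\mapsto 2^ks+b$, with $k\in\Z$ and $b\in\Z[1/2]$, and has all its breakpoints in
$\Z[1/2]$. The endpoints of the intervals need not be dyadic. The group $F$ consists of the dyadic maps
of $[0,1]$ onto itself. In a product, the right factor acts first. For an integer $a\ne0$, let $T_a$ be
the group of homeomorphisms of $\R/a\Z$ that are locally given by dyadic maps.

We use three facts from \cite{CFP}. Any two compact intervals with dyadic endpoints are related by a
dyadic map. The homomorphism
$$
  \chi:F\to\Z^2,\qquad \chi(f)=(\log_2f'(0),\ \log_2f'(1)),
$$
is onto and has kernel $[F,F]$. Thompson's group $T=T_1$ is simple. By the first fact $T_a\simeq T$, so
every $T_a$ is simple.

The {\em sign function} of $f$ is $\si_f(s)=\sign(f(s)-s)$. The {\em nodes} of $f\in F$ are $0$, $1$
and the endpoints of its bumps. They form a finite set of rational numbers. Near a non-dyadic node,
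$f$ is affine with slope different from $1$, so such a node separates two bumps of opposite signs.

Rational numbers $p,q$ have the same {\em type} if $q-2^kp\in\Z[1/2]$ for some $k\in\Z$. Each type is
dense and is preserved by dyadic maps. The integers $k$ for which $s\mapsto p+2^k(s-p)$ is a dyadic map
form a subgroup $\pi(p)\Z$ with $\pi(p)\ge1$. This {\em period} $\pi(p)$ depends only on the type of $p$.

\begin{lemma}[Interpolation]\label{le:interpolation}
The following hold.
\begin{enumerate}
\item The increasing affine map between two compact intervals with dyadic endpoints is a uniform limit
of dyadic maps between these intervals.
\item Let $K_1<\dots<K_r$ and $K_1'<\dots<K_r'$ be two systems of disjoint closed subintervals of
$[0,1]$, possibly single points, with $0\in K_1\cap K_1'$ and $1\in K_r\cap K_r'$. Let $\phi_j$ be a
dyadic map defined near $K_j$ with $\phi_j(K_j)=K_j'$. Then some $f\in F$ agrees with $\phi_j$ near
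$K_j$ for all $j$.
\item Suppose moreover that $K_j'=K_j$ for all $j$, and that the sign function of $\phi_j$ just to the
right of $K_j$ equals that of $\phi_{j+1}$ just to the left of $K_{j+1}$. Then $\si_f$ can be made
constant between $K_j$ and $K_{j+1}$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), subdivide the first interval finely at dyadic points, move their images slightly to dyadic
points, and choose a dyadic map on each piece. For (ii), enlarge each $K_j$ slightly to an interval
with dyadic endpoints and fill in the gaps. For (iii), note that the affine interpolation on a gap is
either the identity or has the required sign on the whole closed gap, and apply (i).
\end{proof}

Let $B$ be a common bump of $f,d\in F$. We say that $f$ {\em matches} $d$ on $B$ if there is a dyadic
map $y:B\to B$ with $yf=dy$ on $B$ which is the identity near the left end of $B$ and a power of $d$
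near the right end.

\begin{lemma}\label{le:gluing}
If $\si_f=\si_d$ and $f$ matches $d$ on every bump, then $f$ and $d$ are conjugate in $F$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_r$ be the bumps from left to right, and let the corresponding map $y_j$ equal
$d^{n_j}$ near the right end of $B_j$. Put $y=d^{n_1+\dots+n_{j-1}}y_j$ on $B_j$, and let $y$ fix all
other points. In a neighborhood of each node, $y$ coincides with a single power of $d$. Hence $y\in F$,
and $yf=dy$.
\end{proof}

\section{Quadratic equations}

\subsection{Standard forms}
An equation over $F$ has the form $W=1$, where $W$ is a word in variables, their inverses and elements
of $F$. It is quadratic if each variable $x$ of $W$ occurs twice, counting both $x$ and $x^{-1}$. By an
invertible change of variables and a conjugation \cite{CE}, solvability of a quadratic equation reduces
to that of an equation of one of the forms
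\begin{align}
  [x_1,y_1]\cdots[x_g,y_g]\,z_1^{-1}c_1z_1\cdots z_m^{-1}c_mz_m&=1\qquad(g\ge0),\label{eq:or}\\
  x_1^2\cdots x_g^2\,z_1^{-1}c_1z_1\cdots z_m^{-1}c_mz_m&=1\qquad(g\ge1),\label{eq:nonor}
\end{align}
where $c_i\in F$. To find this form, write $W$ around a polygon and glue the pairs of sides that carry
the same variable. The resulting surface gives the genus and the orientability, and the $c_i$ are the
labels of its boundary components. The reduction therefore takes polynomial time and does not increase
the total length of the coefficients.

\subsection{Balanced tuples}

\begin{lemma}\label{le:necessary}
If $d_1\cdots d_m=1$, then $(d_1,\dots,d_m)$ is balanced.
\end{lemma}

\begin{proof}
Condition (B2) is clear. If $d_i(p)\ge p$ for all $i$ and one inequality is strict, then
$d_1\cdots d_m(p)>p$ by monotonicity. The case of the opposite inequalities is symmetric. This gives (B1).
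\end{proof}

Under (B1), each of the two bumps in a rigid block is the whole block, and their signs are opposite.

\begin{lemma}\label{le:three}
Assume {\rm(B1)}. If a bump $B$ of $d_i$ lies in a non-rigid block $J$, then some point of $B$ is moved
by at least three members of the tuple.
\end{lemma}

\begin{proof}
Otherwise each point of $B$ is moved by exactly one $d_j$ with $j\ne i$, and $j$ is constant on $B$ by
connectedness. An endpoint of $B$ lying in $J$ would be moved by two members other than $d_i$, and so
would the nearby points of $B$. Hence $B=J$. Thus $J$ contains just two bumps, a contradiction.
\end{proof}

\subsection{Equations with constraints}
We now turn the existence of balanced conjugates into a finite condition. At the same time we allow an
extra factor $x^2$, which is needed for \eqref{eq:nonor} with $g=1$. Fix $c_1,\dots,c_m\in F$ with
$m\ge1$, and let $\nu$ be the sum of their numbers of nodes.

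\begin{definition}
A {\em plain constraint} of size $N$ is a tuple of increasing homeomorphisms $\ga_i:[0,1]\to[0,N]$,
$1\le i\le m$, such that $\ga_i$ sends the nodes of $c_i$ to integers. We put
$\hat c_i=\ga_ic_i\ga_i^{-1}$. A {\em square constraint} has, in addition, an increasing homeomorphism
$\hat c_0$ of $[0,N]$ whose bumps have integer endpoints.
\end{definition}

Only the values of $\ga_i$ at the nodes and the sign function of $\hat c_0$ will matter. We identify
constraints with the same such data, so there are finitely many of each size. Blocks and common fixed
points of a constraint are those of the tuple of all its $\hat c_i$. The first requirement is the
following.
\begin{itemize}
\item[(C1)] The $\hat c_i$ satisfy (B1). Nodes sent to the same integer $n$ have the same type. We call
it the type of $n$, and give $n$ the dyadic type if no node is sent to it. In the square case, every
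endpoint of a bump of $\hat c_0$ that has non-dyadic type separates two bumps of $\hat c_0$ of opposite
signs.
\end{itemize}
Assume (C1). Link two rigid blocks if they share an endpoint of non-dyadic type. The closure of a
maximal union of consecutively linked rigid blocks is a {\em chain}. The bumps in all the blocks of a
chain have the same two indices, and distinct chains can meet only at a point of dyadic type.

A constraint is {\em admissible} if it satisfies (C1) and the next two conditions.
\begin{itemize}
\item[(C2)] Let the integer $n$ be a common fixed point, and choose a side of $n$ in $[0,N]$. Let
$2^\la$ be the product, over $1\le i\le m$, of the derivatives of $c_i$ at $\ga_i^{-1}(n)$ from that
side. In the plain case, $\la=0$. In the square case, $\la$ is divisible by twice the period of the
type of $n$, and on that side $\hat c_0$ has the same sign as $s\mapsto n+2^{-\la}(s-n)$.
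\item[(C3)] Let $E$ be a chain with indices $i<j$. If $i\ge1$, there is a dyadic map
$\phi:\ga_i^{-1}(E)\to\ga_j^{-1}(E)$ with $\phi c_i=c_j^{-1}\phi$. If $i=0$, the restriction of $c_j$
to $\ga_j^{-1}(E)$ is the square of a dyadic map $\rho$ of this interval onto itself.
\end{itemize}

\begin{proposition}\label{pr:constraints}
The following hold.
\begin{enumerate}
\item The $c_i$ have conjugates $d_i$ such that $(d_1,\dots,d_m)$ is balanced if and only if there is
an admissible plain constraint of size at most $3\nu$.
\item There are $x\in F$ and conjugates $d_i$ of the $c_i$ such that $(x^2,d_1,\dots,d_m)$ is balanced
if and only if there is an admissible square constraint of size at most $3\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose a balanced tuple is given, with $d_i=w_ic_iw_i^{-1}$. Let $\Sigma$ be the set of nodes of
$d_1,\dots,d_m$. In case (i), take an increasing homeomorphism $\ga:[0,1]\to[0,N]$ that sends $\Sigma$
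onto the set of integer points, and put $\ga_i=\ga w_i$. Then (C1) holds because $w_i$ preserves types,
and (C2) and (C3) follow from (B2).

In case (ii) we must first bound the number of nodes of $x$. Let $I$ be a component of
$[0,1]\setminus\Sigma$ containing such a node. The signs of the $d_i$ are constant on $I$. They are not
all zero, since then (B1) would make $x$ the identity on $I$. Applying (B1) at the node, we see that
both nonzero signs occur among them. Change the function $\si_x$ on $I$, keeping its values near the
ends of $I$, so that it describes exactly two nodes in $I$ with a positive bump between them. Condition
(B1) and the common fixed points are unaffected. So are the rigid blocks, because the block containing
$I$ has at least three bumps both before and after the change.

Do this for all such $I$. Choose $\ga$ as before for the union of $\Sigma$ and the new nodes, which has
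at most $3\nu$ points, and let $\hat c_0$ have the modified sign function, transported by $\ga$. The new
nodes receive the dyadic type, so (C1) holds. The slopes of $x$ at a rational fixed point $p$ lie in
$2^{\pi(p)\Z}$, so (B2) again gives (C2) and (C3).

Conversely, take an admissible constraint. Choose $0=q_0<q_1<\dots<q_N=1$ with $q_n$ of the type of
$n$. We construct $w_m,w_{m-1},\dots,w_1\in F$, in this order, so that $w_i(p)=q_{\ga_i(p)}$ for each
node $p$ of $c_i$. For every chain $E$ with indices $1\le i<j$ we also require $w_i=w_j\phi$ on
$\ga_i^{-1}(E)$, with $\phi$ from (C3). These requirements are compatible, since $\phi$ matches up the
nodes in order and chains meet only at points of dyadic type. After prolonging the extreme affine
pieces slightly, we obtain $w_i$ from Lemma \ref{le:interpolation}(ii). Put $d_i=w_ic_iw_i^{-1}$. Then
$d_i=d_j^{-1}$ on the interval corresponding to $E$. In the plain case, (C1) and (C2) now show that the
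tuple is balanced.

In the square case, identify $[0,N]$ with $[0,1]$ by a homeomorphism sending $n$ to $q_n$. We construct
$x$ with the sign function of $\hat c_0$. On a chain with indices $0,j$, put $x=w_j\rho^{-1}w_j^{-1}$.
At a node of $\hat c_0$ that is a common fixed point, give $x$ the one-sided slopes $2^{-\la/2}$, with
$\la$ from (C2). This agrees with the definition on chains. It gives a dyadic germ, because at a
non-dyadic point the two values of $\la$ coincide. At any other node $q$ of $\hat c_0$, use the slopes
$2^{\pm\pi(q)}$ or $1$ dictated by the signs; this gives a dyadic germ by (C1). Extend $x$ by Lemma
\ref{le:interpolation}(iii). The tuple $(x^2,d_1,\dots,d_m)$ is balanced.
\end{proof}

\section{Splitting equations}

In this section we prove Theorem \ref{thm:criterion}.

\subsection{Splitting on the line}
Let $a\ne0$ be an integer. An {\em $a$-map} is a dyadic map $g:\R\to\R$ without fixed points such that
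$g(s)=s+a$ for large $|s|$. If $a>0$, each orbit of $g$ arrives from $-\infty$ along one residue class
modulo $a$ and leaves for $+\infty$ along another. Sending the first class to the second defines the
{\em transit} $\tau(g)\in T_a$. For $a<0$ we put $\tau(g)=\tau(g^{-1})$.

\begin{lemma}\label{le:short}
The group $T_a$ is generated by its elements supported in arcs of length less than $1$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup they generate. Any proper closed arc can be shrunk to length less than $1$ by
an element of $H$: push one endpoint towards the other in short steps. So $H$ contains, and is
generated by, all elements supported in proper closed arcs. It is therefore a nontrivial normal
subgroup of the simple group $T_a$.
\end{proof}

\begin{proposition}[The main property of transits]\label{pr:onto}
Let $a_1,\dots,a_k$ be nonzero integers with sum $0$, not all of the same absolute value, and let
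$S=\sum|a_i|$. For any $\tau_i\in T_{a_i}$ there are $a_i$-maps $g_i$ such that
$$
  g_1\cdots g_k=1,\qquad \tau(g_i)=\tau_i,\qquad
  g_i^{\pm1}(s)=s\pm a_i\ \text{ for }|s|\ge S+1 .
$$
\end{proposition}

\begin{proof}
Call a tuple of $a_i$-maps with product $1$ a {\em solution}. Let
$P\subseteq T_{a_1}\times\dots\times T_{a_k}$ be the set of tuples of transits of solutions.

The set $P$ is closed under multiplication. Indeed, given two solutions, translate the second to the
right by a large common multiple $L$ of the $a_i$. Use the first on $s\le L/2$ and the second on
$s\ge L/2$. Both consist of the same translations on a long interval around $L/2$, so the result is a
solution. Its transits are the compositions of the given ones.

Let $t_i(s)=s+a_i$. Let $u$ be a dyadic map of $\R$ supported in an interval of length less than $1$,
and write $u_{(i)}$ for the element of $T_{a_i}$ that acts as $u$ on the image of this interval and
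trivially elsewhere. For $1\le i<k$ the tuple
\begin{equation}\label{eq:elementary}
  (t_1,\ \dots,\ t_{i-1},\ t_iu,\ u^{-1}t_{i+1},\ t_{i+2},\ \dots,\ t_k)
\end{equation}
is a solution. An orbit of any of its members visits the support of $u$ at most once. So the transits
are $u_{(i)}^{\sign a_i}$ in place $i$, $u_{(i+1)}^{-\sign a_{i+1}}$ in place $i+1$, and $1$ elsewhere.
Replacing $u$ by $u^{-1}$ inverts this tuple of transits. Hence $P$ contains the group $H$ generated by
all such tuples. By Lemma \ref{le:short}, $H$ projects onto every factor.

Choose adjacent indices $j,l$ with $|a_j|<|a_l|$. Take $u\ne1$ as above and let $v=t_jut_j^{-1}$. Then
$u_{(j)}=v_{(j)}$, whereas $u_{(l)}$ and $v_{(l)}$ have disjoint supports. Comparing the solutions
\eqref{eq:elementary} for $u$ and for $v$, we find a nontrivial element of $H$ in the $l$-th factor.
The intersection of $H$ with this factor is normal in the factor, since $H$ projects onto it. By
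simplicity, $H$ contains the whole factor. If $H$ contains one factor, then \eqref{eq:elementary} and
Lemma \ref{le:short} show that it contains the adjacent ones. Thus $P$ is the whole product.

Now take a solution $(g_i)$ with the required transits. Let $L>0$ be a common multiple of the $a_i$
such that all $g_i^{\pm1}$ are translations outside $[-L,L]$. Choose a dyadic map $\phi$ of $\R$ with
$\phi(s)=s+L$ for $s\le-L-1$ and $\phi(s)=s-L$ for $s\ge L+1$. The solution $(\phi g_i\phi^{-1})$ has
the same transits and satisfies the last condition.
\end{proof}

\subsection{Correcting a bump}
A {\em zone of size $S$} is an interval
$$
  Z=\{\zeta+\ep s \mid |s|\le 3S+1\}\subset(0,1),
$$
where $\zeta$ is dyadic and $\ep$ is a power of $2$. We always use $s$ as the coordinate on a zone. The
next lemma is a form of Mather's conjugacy argument.

\begin{lemma}\label{le:bump}
Let $f,d\in F$ have a common bump $B$ and agree near both its ends. Suppose $f(s)=s+a$ on a zone
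$Z\subset B$ of size $S$, where $a$ is an integer with $0<|a|\le S$. Then there is $\tau\in T_a$ with
the following property. Let $g$ be an $a$-map with $\tau(g)=\tau$ and $g^{\pm1}(s)=s\pm a$ for
$|s|\ge S+1$. Then the element $f^*\in F$ that equals $g$ on $Z$ and $f$ elsewhere matches $d$ on $B$.
\end{lemma}

\begin{proof}
We use only the part $|s|\le2S+1$ of the zone, on which $f^{-1}$ is also a translation. So, after
inverting all the maps if necessary, we may assume $a>0$. On each compact subset of $B$ the sequences
in
$$
  y_-=\lim_{n\to\infty}d^nf^{-n},\qquad y_+=\lim_{n\to\infty}d^{-n}f^n
$$
are eventually constant. The limits are locally dyadic homeomorphisms of $B$ with $y_\pm f=dy_\pm$.
The map $y_-$ is the identity near the left end of $B$, and $y_+$ is the identity near the right end.
The zone identifies the space of $f$-orbits in $B$ with $\R/a\Z$. Since $y_+^{-1}y_-$ commutes with
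$f$, it induces an element $\tau\in T_a$.

Given $g$, define $y_\pm^*$ in the same way from $f^*$. Then $y_-^*=y_-$ for $s\le-S-1$ and
$y_+^*=y_+$ for $s\ge S+1$. Every $f^*$-orbit in $B$ contains points $s\in[-2S-1,-S-1]$ and
$s'\in[S+1,2S+1]$. Since $\tau(g)=\tau$, the point $s'$ lies in the $f$-orbit of $y_+^{-1}y_-(s)$.
Hence $y_-^*(s)$ and $y_+^*(s')$ lie in one $d$-orbit.

It follows that for each $p\in B$ we have $y_-^*(p)=d^{n(p)}y_+^*(p)$ for some integer $n(p)$. By
continuity, $n(p)$ is constant. Thus $y_-^*$ is a power of $d$ near the right end of $B$, and it is the
required dyadic map.
\end{proof}

\subsection{Splitting balanced tuples}
Fix a balanced tuple $(d_1,\dots,d_m)$, and let $\Sigma$ be the set of all its nodes. Call a component
of $[0,1]\setminus\Sigma$ {\em crowded} if at least three of the $d_i$ move its points. We first solve
the equation without regard to Mather invariants.

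\begin{proposition}\label{pr:model}
There are $f_1,\dots,f_m\in F$ with the following properties.
\begin{enumerate}
\item $f_1\cdots f_m=1$.
\item $\si_{f_i}=\si_{d_i}$, and $f_i=d_i$ near the nodes of $d_i$ and on all rigid blocks.
\item Every crowded component contains a zone on which $f_i(s)=s+a_i$ for all $i$. Here the $a_i$ are
integers with sum $0$, the nonzero ones do not all have the same absolute value, and the size of the
zone is $\sum|a_i|$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct $h_0,\dots,h_m\in F$ with $h_m=h_0$ and
\begin{equation}\label{eq:signs}
  \sign(h_i-h_{i-1})=\si_{d_i}\qquad(1\le i\le m),
\end{equation}
and put $f_i=h_{i-1}^{-1}h_i$. This gives (i) and $\si_{f_i}=\si_{d_i}$. Let $\ep$ be a small power of
$2$. We first prescribe the $h_i$ near three kinds of sets.

(a) Let $X$ be the union of the common fixed set and the rigid blocks. It is a finite union of closed
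intervals and points, it contains $0$ and $1$, and each $d_i$ preserves each of its components. Near
$X$ put $h_0=1$ and $h_i=d_1\cdots d_i$. Then \eqref{eq:signs} holds there, and $h_m=h_0$ by (B2).

(b) Let $p\in\Sigma\setminus X$. By (B1) there are integers $n_0,\dots,n_m$ with $n_m=n_0$ and
$\sign(n_i-n_{i-1})=\si_{d_i}(p)$. Read the indices modulo $m$. If $d_i(p)\ne p$, let the germ of $h_i$
at $p$ be the translation by $\ep n_i$. If $d_i(p)=p$, let it be $h_{i-1}d_i$. The first case occurs for
some $i$, so all the germs are defined. We have $h_i(p)=p+\ep n_i$, and \eqref{eq:signs} holds near $p$.

(c) Let $I$ be a crowded component, on which $k_+$ of the $d_i$ have positive sign and $k_-$ have
negative sign. Then $k_\pm\ge1$ and $k_++k_-\ge3$. Put $a_i=2k_-$, $-2k_+$ or $0$ according to the sign
of $d_i$ on $I$. Then choose two nonzero entries of the same sign, add $1$ to one and subtract $1$ from
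the other. These integers are as in (iii). Let $S=\sum|a_i|$ and choose a dyadic point $\zeta\in I$.
Within distance $(4S+1)\ep$ of $\zeta$, let $h_i$ be the translation by $\ep(a_1+\dots+a_i)$.

Take $\ep$ small, and then take the neighborhoods in (a) and (b) to be small closed intervals with
dyadic endpoints. The intervals on which the $h_i$ have been prescribed are then disjoint, and so are
their images under each $h_i$, which come in the same order.

The closure of each remaining gap misses $\Sigma$, so all $\si_{d_i}$ are constant on it. Since
\eqref{eq:signs} holds at its two ends, the affine interpolations of the $h_i$ satisfy
\eqref{eq:signs} on the whole closed gap. Approximate them closely by dyadic maps using Lemma
\ref{le:interpolation}(i), with equal approximations for equal maps. This preserves \eqref{eq:signs}
and the equality $h_m=h_0$. The rest of (ii) follows from (a) and (b), and (iii) follows from (c).
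\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
One implication is Lemma \ref{le:necessary}. For the other, let $(d_i)$ be a balanced tuple of
conjugates of the $c_i$, and take $(f_i)$ from Proposition \ref{pr:model}. We modify it in one zone
after another.

Let $Z$ be the current zone, with integers $a_i$ and size $S$. For each $i$ with $a_i\ne0$, apply Lemma
\ref{le:bump} to the current $f_i$, to $d_i$ and to the bump containing $Z$. This gives
$\tau_i\in T_{a_i}$. Apply Proposition \ref{pr:onto} to these indices, and replace $f_i$ on $Z$ by the
resulting $g_i$. The other $f_i$ are the identity on $Z$ and are left alone.

The product is still $1$. To see this, follow a point as the factors are applied in turn. The
trajectories of the points $s=\pm(2S+1)$ stay in the region $S+1\le|s|\le3S+1$, where the factors are
translations. By monotonicity, a point between these two stays in $Z$, and it returns to its place
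because the product of the $g_i$ is $1$. Any other point never enters the region $|s|<S+1$, so its
trajectory is unchanged.

Property (ii) and the other zones are preserved. After this step $f_i$ matches $d_i$ on every bump
containing $Z$, and nothing has changed on the other bumps. By Lemma \ref{le:three}, every bump in a
non-rigid block contains a zone, while $f_i=d_i$ on rigid blocks. So in the end $f_i$ matches $d_i$ on
all its bumps. By Lemma \ref{le:gluing}, $f_i$ is conjugate to $d_i$.
\end{proof}

\section{Deciding quadratic equations}\label{se:algorithm}

We now give the algorithm for Theorem \ref{thm:main}.

{\em Step\/} 1. Bring the equation to the form \eqref{eq:or} or \eqref{eq:nonor}. If $m=0$, it is
solvable. Otherwise put $c=c_1\cdots c_m$.

{\em Step\/} 2. An equation \eqref{eq:or} with $g\ge1$ is solvable if and only if $\chi(c)=0$.
Necessity is clear. If $\chi(c)=0$, then by the Corollary $c^{-1}$ is the product of an element and a
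conjugate of its inverse. So $c^{-1}=[x_1,y_1]$ for some $x_1,y_1$, and we set the other variables
equal to $1$.

{\em Step\/} 3. An equation \eqref{eq:nonor} with $g\ge2$ is solvable if and only if
$\chi(c)\in2\Z^2$. Again necessity is clear, and so is the case $c=1$. Let $c\ne1$ and
$\chi(c)=(2k,2l)$, and take an integer $A>|k|+|l|$. By Lemma \ref{le:interpolation}(iii) there are
$x,y\in F$, each with the single bump $(0,1)$, such that
$$
  \chi(x)=(A,\,-A),\qquad \chi(y)=(-A-k,\ A-l).
$$
Their signs are opposite, and the only block of $(x^2,y^2,c)$ has at least three bumps. Hence this
triple is balanced. Conjugates of squares are squares, so Theorem \ref{thm:criterion} gives a solution
in which all $z_i$ are equal.

{\em Step\/} 4. There remain \eqref{eq:or} with $g=0$ and \eqref{eq:nonor} with $g=1$. By Theorem
\ref{thm:criterion} and Proposition \ref{pr:constraints}, such an equation is solvable if and only if
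there is an admissible constraint of size at most $3\nu$, plain in the first case and square in the
second. List all the constraints of these sizes.

{\em Step\/} 5. Test each constraint. Conditions (C1) and (C2) involve finitely many signs, slopes and
rational numbers. To compare the types of $p$ and $q$ it suffices to try $0\le k<\pi(p)$. Condition
(C3) is decided by the next lemma.

Its proof is the stair algorithm of Kassabov and Matucci \cite{KM}, which we repeat in order to allow
non-dyadic endpoints and to bound the running time. Recall that a word of length $n$ has a tree pair
diagram with $O(n)$ leaves, computable in polynomial time (see \cite{CFP,BM}). In other words, $[0,1]$
is divided into $O(n)$ standard dyadic intervals $[j2^{-k},(j+1)2^{-k}]$, each of which is mapped
affinely onto another such interval, and all the exponents $k$ are $O(n)$. In particular there are
$O(n)$ nodes, their numerators and denominators have $O(n)$ digits, and their periods are $O(n)$.

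\begin{lemma}\label{le:stair}
Let $c,e\in F$ be given by words of length at most $n$. Let $E$ and $E'$ be closed intervals bounded by
nodes of $c$ and of $e$, respectively. Suppose that $c$ has no dyadic fixed point in the interior of
$E$, and that $e$ has none in the interior of $E'$. One can decide in time polynomial in $n$
\begin{enumerate}
\item whether there is a dyadic map $\phi:E\to E'$ with $\phi c=e\phi$;
\item whether $c|_E$ is the square of a dyadic map $E\to E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $E$ and $E'$ contain equally many bumps, with equal slopes at corresponding
ends. Let $(p,q)$ and $(p',q')$ be the first bumps. The germ of $\phi$ at $p$ must be a dyadic map
$\phi_0(s)=p'+2^k(s-p)$. It has a unique extension $\phi:(p,q)\to(p',q')$ with $\phi c=e\phi$, and this
extension is locally dyadic. We have to test whether it is affine near $q$. If so, and if $q$ is
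interior to $E$, then the same affine map must be the initial germ on the next bump, since $q$ cannot
be a breakpoint. Thus $\phi_0$ determines $\phi$ on all of $E$.

Replacing $\phi$ by $\phi c^l$ does not affect the outcome. We can therefore arrange $|k|=O(n)$ at the
start, and again on entering each new bump. So there are $O(n)$ initial germs to try, and it suffices
to treat one bump in polynomial time.

After inverting $c$ and $e$ if necessary, assume $c(s)>s$ on $(p,q)$. Choose $\de=2^{-O(n)}$ so that
$c$ and $e$ are affine within distance $\de$ of each end of the two bumps. Then $\phi=\phi_0$ on
$[p,s_0]$, where $s_0=p+2^{-|k|}\de$. Take $M$ such that
$$
  s_1=c^M(s_0)\ge q-\de,\qquad e^M(\phi_0(s_0))\ge q'-\de .
$$
To the right of these points, $c$ and $e$ are affine contractions with the same slope. Hence $\phi$ is
affine near $q$ if and only if its restriction $e^{M+1}\phi_0c^{-M-1}$ to $[s_1,c(s_1)]$ agrees with an
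affine map sending $q$ to $q'$.

It remains to bound $M$. Let $K$ be an interval of the tree pair diagram of $c$ that meets $(p,q)$. If
$K$ and $c(K)$ have disjoint interiors, an orbit has at most two points in $K$. Otherwise one of them
contains the other, so $K$ contains a fixed point, and the distance to it changes by a constant factor
of at least $2$ at each step in $K$. The part of the orbit under consideration stays at distance at
least $2^{-O(n)}$ from the fixed points, so it has $O(n)$ points in $K$. The same applies to $e$. Thus
we can take $M=O(n^2)$. All the maps computed then have polynomially many pieces, with coefficients of
polynomial size.

(ii) A square root commutes with $c$, and its initial slope is the square root of that of $c$. Run the
test above with $e=c$ for this germ, provided it is dyadic. If the test produces a dyadic map $\rho$,
then $\rho^2$ and $c|_E$ both commute with $c$ and have the same initial germ. They are therefore
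equal.
\end{proof}

This proves the first assertion of Theorem \ref{thm:main}.

\section{NP-completeness}

Steps 1--3 of Section \ref{se:algorithm} take polynomial time. A constraint of size at most $3\nu$ has
a description of polynomial length, and Step 5 tests it in polynomial time. So the problem is in NP.
The following proposition completes the proof of Theorem \ref{thm:main}. As in \cite{KLMT}, hardness
comes from a packing problem.

\begin{proposition}
Solvability of equations \eqref{eq:or} with $g=0$ in $F$ is NP-hard.
\end{proposition}

\begin{proof}
An instance of {\sc 3-Partition} consists of positive integers $b,a_1,\dots,a_{3n}$ with
$b/4<a_i<b/2$ and $\sum a_i=nb$. It asks whether the $a_i$ can be divided into $n$ groups, each with
sum $b$. This problem is NP-complete even for unary input \cite{GJ}.

Fix $t\in F$ with $t(s)>s$ on $(0,1)$. Fix $e\in F$ whose only bump is $(1/2,t(1/2))$ and whose right
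derivative at $1/2$ is $2$. The elements $e_j=t^jet^{-j}$ have disjoint bumps, so they commute. Put
$$
  c_0=(e_1\cdots e_n)^{-b},\qquad c_i=e^{a_i}\quad(1\le i\le 3n).
$$
These words have polynomial length. If a partition exists, conjugate $c_i$ to $e_j^{a_i}$ whenever
$a_i$ lies in the $j$-th group. The product of $c_0$ and these conjugates is $1$.

Conversely, let $f_0f_1\cdots f_{3n}=1$ with $f_i$ conjugate to $c_i$. Let $p$ be the left end of one
of the $n$ bumps of $f_0$. No $f_i$ moves $p$ to the left, so all of them fix $p$ by Lemma
\ref{le:necessary}. The right derivative of $f_0$ at $p$ is $2^{-b}$. For $i\ge1$, that of $f_i$ is
$2^{a_i}$ if the bump of $f_i$ starts at $p$, and is $1$ otherwise. By the chain rule, the $a_i$ whose
bumps start at $p$ have sum $b$. The $n$ choices of $p$ give $n$ disjoint groups, and these exhaust the
$a_i$ because $\sum a_i=nb$.
\end{proof}

\begin{thebibliography}{99}

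\bibitem{BGL} L. Bartholdi, T. Groth and I. Lysenok, {\em Commutator width in the first Grigorchuk
group}, arXiv:1710.05706.

\bibitem{BM} J. Belk and F. Matucci, {\em Conjugacy and dynamics in Thompson's groups}, Geom. Dedicata
169 (2014), 239--261.

\bibitem{BS} M. G. Brin and C. C. Squier, {\em Presentations, conjugacy, roots, and centralizers in
groups of piecewise linear homeomorphisms of the real line}, Comm. Algebra 29 (2001), 4557--4596.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, {\em Introductory notes on Richard Thompson's
groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{CM} M. Catli and A. Myasnikov, {\em The Diophantine problem in wreath products of groups},
arXiv:2610.22719.

\bibitem{CE} L. P. Comerford and C. C. Edmunds, {\em Quadratic equations over free groups and free
products}, J. Algebra 68 (1981), 276--297.

\bibitem{EL} L. Elliott and A. Levine, {\em The Diophantine problem in Thompson's group $F$}, arXiv
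preprint, 2025.

\bibitem{GG} \'S. R. Gal and J. Gismatullin, {\em Uniform simplicity of groups with proximal action},
Trans. Amer. Math. Soc. Ser. B 4 (2017), 110--130.

\bibitem{GJ} M. R. Garey and D. S. Johnson, {\em Computers and intractability}, Freeman, 1979.

\bibitem{GS} V. Guba and M. Sapir, {\em Diagram groups}, Mem. Amer. Math. Soc. 130 (1997), no. 620.

\bibitem{KM} M. Kassabov and F. Matucci, {\em The simultaneous conjugacy problem in groups of piecewise
linear functions}, Groups Geom. Dyn. 6 (2012), 279--315.

\bibitem{KLMT} O. Kharlampovich, I. G. Lys\"enok, A. G. Myasnikov and N. W. M. Touikan, {\em The
solvability problem for quadratic equations over free groups is NP-complete}, Theory Comput. Syst. 47
(2010), 250--258.

\bibitem{KMTV} O. Kharlampovich, A. Mohajeri, A. Taam and A. Vdovina, {\em Quadratic equations in
hyperbolic groups are NP-complete}, Trans. Amer. Math. Soc. 369 (2017), 6207--6238.

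\bibitem{LMU} I. Lysenok, A. Miasnikov and A. Ushakov, {\em Quadratic equations in the Grigorchuk
group}, Groups Geom. Dyn. 10 (2016), 201--239.

\bibitem{Makanin} G. S. Makanin, {\em Equations in a free group}, Izv. Akad. Nauk SSSR Ser. Mat. 46
(1982), 1199--1273.

\bibitem{Mather} J. N. Mather, {\em Commutators of diffeomorphisms}, Comment. Math. Helv. 49 (1974),
512--528.

\end{thebibliography}

\end{document}
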